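\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}

\newcommand{\diff}{\mathrm{Diff}^{1}(M)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rem}{\medskip \noindent \textbf{Remark: }}

\title[Rigidity of trivial actions: a short proof]{A short proof of rigidity for trivial actions of abelian-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCarthy proved that the abelian-by-cyclic group defined by a hyperbolic integer matrix has no faithful action on a compact manifold that is $C^1$ close to the trivial one. We give a short proof. By the Cayley--Hamilton theorem, some power $b^m$ of each generator $b$ of the abelian subgroup is a product of fewer than $m$ conjugates of $b^{\pm1}$. Near the trivial action, the maximal displacements of the two sides can agree only if $b$ acts trivially.
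\end{abstract}

\maketitle

\section{Introduction}

Diffeomorphisms that are $C^1$ close to the identity compose almost as translations do. This principle underlies Thurston's stability theorem for foliations \cite{thurston}. Bonatti turned it into an estimate on displacement vectors \cite{bon.thesis}, and used related ideas to find common fixed points for commuting diffeomorphisms of the sphere near the identity \cite{bon}. McCarthy \cite{mcc} applied Bonatti's estimate to show that certain solvable groups cannot act faithfully near the identity at all. Her methods were later combined with others to classify $C^1$ actions of such groups on the interval \cite{bmnr}. Bonatti, Kim, Koberda and Triestino \cite{bkkt} streamlined her argument and extended it to cyclic extensions of arbitrary finitely generated groups. Our purpose is to give a simpler proof of McCarthy's theorem.

The groups in question are
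$$\Gamma_A=\Big\langle a,b_1,\dots,b_n \ \Big|\ b_ib_j=b_jb_i,\ \ ab_ia^{-1}=\prod_j b_j^{A_{ij}}\Big\rangle,$$
where $A$ is a non-singular $n\times n$ integer matrix. For $n=1$ these are the solvable Baumslag--Solitar groups. We call $A$ \emph{hyperbolic} if none of its eigenvalues lies on the unit circle.

Throughout, $M$ is a compact manifold, which may be disconnected or have boundary. We embed it in $\R^\ell$ and measure all distances with the Euclidean norm. For a $C^1$ map $u:M\to\R^\ell$ put $\|u\|_1=\sup_x(\|u(x)\|+\|D_xu\|)$. The distance from an action $\rho:\Gamma_A\to\diff$ to the trivial action $\iota$ is
$$d_{C^1}(\rho,\iota)=\max\big\{\|\rho(s)-\id\|_1 : s=a,b_1,\dots,b_n\big\}.$$

\begin{theorem}[McCarthy]\label{thm.main}
For every compact manifold $M$ and every non-singular hyperbolic integer matrix $A$, there is an $\ep>0$ with the following property. If $\rho:\Gamma_A\to\diff$ is an action with $d_{C^1}(\rho,\iota)<\ep$, then $\rho(b_i)=\id$ for all $i$, and $\rho$ is not faithful.
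\end{theorem}

\rem The proofs in \cite{mcc} and \cite{bkkt} share one plan. They collect the displacements of a point by all the generators in a matrix. Using Bonatti's estimate, they show that this matrix changes approximately by $A$ along orbits of $\rho(a)$. They then project it to the stable and unstable subspaces of $A$ and reach a contradiction where one of the projections is largest. The proof below treats one generator at a time and attaches a single number to it. It needs no displacement matrix, no splitting, and no estimate along orbits of $\rho(a)$. Hyperbolicity is used once, to write down a relation in $\Gamma_A$.

The idea of looking at a maximal displacement comes from \cite{mcc}, and our estimate for powers is the simplest case of Bonatti's. The polynomial that gives the relation is also known; see Section \ref{sec.tools}. What appears to be new is the use of that polynomial in place of the hyperbolic dynamics. Every step is proved here.

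\medskip

As in \cite{mcc}, the theorem identifies the global fixed points.

\begin{Cor}
For $\rho$ as in Theorem \ref{thm.main}, the global fixed points of $\rho$ are exactly the fixed points of $\rho(a)$.
\end{Cor}

\section{Preliminary Tools}\label{sec.tools}

The $C^1$ hypothesis enters only through the following standard fact.

\begin{Lem}\label{lem.lip}
Given a finite set $F\subset\Gamma_A$ and $\eta>0$, there is an $\ep>0$ such that if $d_{C^1}(\rho,\iota)<\ep$, then $\rho(\gamma)-\id:M\to\R^\ell$ is $\eta$-Lipschitz for every $\gamma\in F$.
\end{Lem}

\begin{proof}
Composition and inversion are continuous in $\diff$, so $\|\rho(\gamma)-\id\|_1\to0$ as $d_{C^1}(\rho,\iota)\to0$. It therefore suffices to bound the Lipschitz constant of a $C^1$ map $u:M\to\R^\ell$ by a fixed multiple of $\|u\|_1$. Cover $M$ by finitely many bi-Lipschitz $C^1$ charts with convex parameter domains, and let $\tau$ be a Lebesgue number of the cover. For $\|x-y\|<\tau$, use the mean value inequality in a chart. For $\|x-y\|\geq\tau$, use $\|u(x)-u(y)\|\le2\|u\|_1\le(2/\tau)\|u\|_1\|x-y\|$.
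\end{proof}

Next we find the relation. It rests on the fact that raising the roots of a polynomial to a high power makes one coefficient outweigh all the others, provided no root has modulus one. This is the principle of the Dandelin--Graeffe method. It was used for algebraic numbers by Dubickas \cite{dub} and by Frougny, Pelantov\'a and Svobodov\'a \cite[Proposition 5.1]{fps}.

\begin{Lem}\label{lem.relation}
If $A$ is hyperbolic, there is an integer $m\geq1$ such that each $b_i^m$ is a product of fewer than $m$ elements of the form $a^pb_i^{\pm1}a^{-p}$, $p\in\Z$.
\end{Lem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$, with multiplicity. For $S\subset\{1,\dots,n\}$ put $\lambda_S=\prod_{j\in S}\lambda_j$, and let $U=\{j:|\lambda_j|>1\}$. By hyperbolicity, $|\lambda_U|>|\lambda_S|$ for every $S\neq U$. So we can fix $k\geq1$ with $|\lambda_U|^k>\sum_{S\ne U}|\lambda_S|^k$. The characteristic polynomial of $A^k$ is
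$$\sum_{j=0}^n c_jt^j=\sum_S(-1)^{|S|}\lambda_S^k\,t^{\,n-|S|},\qquad c_j\in\Z.$$
For $r=n-|U|$, the triangle inequality gives
\begin{equation}\label{eq.dominant}
|c_r|-\sum_{j\ne r}|c_j|\ \geq\ |\lambda_U|^k-\sum_{S\ne U}|\lambda_S|^k\ >\ 0.
\end{equation}

For a row vector $v\in\Z^n$ write $b^v=b_1^{v_1}\cdots b_n^{v_n}$. The defining relations say that $b^vb^w=b^{v+w}$ and $ab^va^{-1}=b^{vA}$. Hence the Cayley--Hamilton identity $\sum_j c_jA^{kj}=0$ gives
$$\prod_{j=0}^n\big(a^{kj}b_ia^{-kj}\big)^{c_j}=1,$$
where the factors commute. Isolating the factor $j=r$ and conjugating by $a^{-kr}$, we get
$$b_i^{-c_r}=\prod_{j\neq r}\big(a^{k(j-r)}b_ia^{-k(j-r)}\big)^{c_j}.$$
Invert both sides if $c_r>0$. By \eqref{eq.dominant}, the lemma holds with $m=|c_r|$.
\end{proof}

\section{Overview of Proof of Theorem \ref{thm.main}}

The argument is easiest to see for $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Here $A+A^{-1}=3I$, so $f=\rho(a)$ and $g=\rho(b_i)$ satisfy
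$$g^3=(fgf^{-1})(f^{-1}gf).$$
Let $\delta$ be the farthest that $g$ moves a point. Since $g$ is nearly a translation, the left side moves some point by almost $3\delta$. Since $f$ is nearly an isometry, the right side moves no point by much more than $2\delta$. The errors are small multiples of $\delta$ itself, so $\delta=0$. In general, Lemma \ref{lem.relation} replaces $3$ and $2$ by $m$ and at most $m-1$. The next section makes the two estimates precise.

\section{Displacement of Powers and Conjugates}

For $g\in\diff$ let
$$\delta(g)=\sup_{x\in M}\|g(x)-x\|.$$
This is finite because $M$ is compact, and it vanishes only for $g=\id$. Clearly $\delta(g^{-1})=\delta(g)$ and $\delta(gh)\le\delta(g)+\delta(h)$.

\begin{Lem}\label{lem.disp}
Let $g,h\in\diff$, $0<\eta<1$ and $m\geq1$.
\begin{enumerate}
\item[(i)] If $h-\id$ is $\eta$-Lipschitz, then $\delta(hgh^{-1})\le(1+\eta)\,\delta(g)$.
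\item[(ii)] If $g^j-\id$ is $\eta$-Lipschitz for $0\le j<m$, then $\delta(g^m)\geq m(1-\eta)\,\delta(g)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The Lipschitz condition on $h-\id$, applied to the points $g(x)$ and $x$, reads
\begin{equation}\label{eq.basic}
\big\|\big(hg(x)-h(x)\big)-\big(g(x)-x\big)\big\|\le\eta\,\|g(x)-x\|.
\end{equation}
Since $\delta(hgh^{-1})=\sup_x\|hg(x)-h(x)\|$, this proves (i). For (ii), add the inequalities \eqref{eq.basic} for $h=\id,g,\dots,g^{m-1}$. The vectors $hg(x)-h(x)$ telescope, leaving
$$\big\|\big(g^m(x)-x\big)-m\big(g(x)-x\big)\big\|\le m\eta\,\|g(x)-x\|.$$
Thus $\|g^m(x)-x\|\geq m(1-\eta)\|g(x)-x\|$ for every $x$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

\begin{proof}
Fix $m$ and the expressions for the $b_i^m$ given by Lemma \ref{lem.relation}. Let $F$ consist of the powers $a^p$ occurring in these expressions and the elements $b_i^j$ with $0\le j<m$. Take $\ep$ from Lemma \ref{lem.lip} for this $F$ and $\eta=\frac1{2m}$.

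Suppose $d_{C^1}(\rho,\iota)<\ep$, and let $g=\rho(b_i)$. Then $g^m$ is a product of at most $m-1$ conjugates of $g^{\pm1}$ by elements of $\rho(F)$. By Lemma \ref{lem.disp} and the subadditivity of $\delta$,
$$m(1-\eta)\,\delta(g)\ \le\ \delta(g^m)\ \le\ (m-1)(1+\eta)\,\delta(g).$$
The coefficient on the left exceeds the one on the right by $1-(2m-1)\eta>0$. Hence $\delta(g)=0$, that is, $\rho(b_i)=\id$.

Finally, $b_i\neq1$ in $\Gamma_A$, because $\Gamma_A$ acts on row vectors in $\R^n$ by $a(x)=xA$ and $b_i(x)=x+e_i$. So $\rho$ is not faithful.
\end{proof}

\rem The theorem of \cite{bkkt} follows from the same argument and one more estimate. Let $G=H\rtimes\langle a\rangle$, where $H$ is generated by $b_1,\dots,b_n$ and $a$ acts hyperbolically on $H_1(H;\R)$. The claim is that $\rho(H)$ is trivial for all actions $\rho$ of $G$ near the trivial one.

Run the proof of Lemma \ref{lem.relation} in $H_1(H;\Z)$ modulo torsion, and multiply the $c_j$ by the order of the torsion subgroup. This gives the conclusion of that lemma up to an extra factor $w_i$, a product of commutators of elements of $H$. If $g-\id$ and $h-\id$ are both $\eta$-Lipschitz, then \eqref{eq.basic} and the same inequality with $g$ and $h$ exchanged give
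$$\delta(ghg^{-1}h^{-1})=\sup_x\|gh(x)-hg(x)\|\le\eta\,\big(\delta(g)+\delta(h)\big).$$
Add the entries of these commutators to $F$, and put $\Delta=\max_i\delta(\rho(b_i))$. Lemma \ref{lem.lip} holds for $G$ with the same proof. So for $\rho$ near the trivial action we have $\delta(\rho(w_i))\le C\eta\Delta$, where $C$ depends only on the chosen words. For an index $i$ attaining $\Delta$ we obtain
$$m(1-\eta)\Delta\le\big((m-1)(1+\eta)+C\eta\big)\Delta,$$
and the choice $\eta=1/(2m+C)$ forces $\Delta=0$.

\end{document}
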